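# Exact Optima and the Inverse-Square Link Length Law in the Coordinated Optimization of Spatial Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks on a ring of $N$ nodes that minimize a weighted sum of wire cost and average shortest pathlength. The phase diagram of this problem was previously inferred from trial networks and simulated annealing. We derive it for large $N$, optimizing over all connected networks. For every fixed wire weight $\lambda<4/5$ the optimum is exactly a single hub on a ring lattice. For $\lambda>4/5$ the hub breaks up into about $[(5-4/\lambda)N]^{1/3}$ interlinked hubs. Two infinite sequences of transitions follow as $\lambda\to1$. Between them, for $1-\lambda$ of order $1/N$, every optimal network obeys an inverse-square link length law across all scales, and we compute its amplitude. The equi-partitioning trees proposed to explain this law miss the optimal energy by a constant factor.

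## I. Introduction

Networks embedded in space face two competing demands. Long links make communication fast, but they consume wire. Mathias and Gopal [1] proposed that small worlds result from optimizing this trade-off, and Ferrer i Cancho and Solé [2] studied its non-spatial version. Brede [3] combined the two settings by placing the nodes on a ring and leaving the number of links free. His simulations for $N=100$ showed regular networks, then networks with one central hub, and finally networks with several interlinked hubs. For very expensive wire he found link length distributions close to $P(w)\propto w^{-2}$, which he attributed to equi-partitioning trees (EPTs). Related transitions are reviewed in [4].

Later work approaches these findings from two sides. Li *et al.* [5] add random shortcuts with power law lengths under a wire budget, and find by simulation and scaling arguments that one exponent is best. There the power law is an assumption. Rigorous work, on the other hand, gives orders of magnitude. Aldous [6] showed that planar hub-and-spoke networks have the optimal order of length for a given mean number of hops. On the line, the trade-off between wire and hop diameter is known up to constant factors [7–9]. Mourrat and Valesin [10] found infinitely many jumps of the pathlength exponent in a Gibbs ensemble with a similar energy. Such estimates do not identify the optimal network, locate its transitions at finite $\lambda$, or determine its link lengths.

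In this paper we address these three questions for the global optimum of [3]. Section II determines the exact optimum in the single-hub phase, the point where this phase ends, and the structure that replaces it. Section III shows that the inverse-square law is forced on every network whose energy is close enough to the minimum. To our knowledge this is the first proof that the law emerges from unrestricted optimization of wire and pathlength.

## II. The Global Optimum

Place nodes $0,\dots,N-1$ on a ring with unit spacing. Let $d(u,v)$ be their distance along the ring and $l(u,v)$ their hop distance in a connected network. Let $W$ be the total length of the links, $D$ the sum of $l$ over unordered pairs, and $\langle l\rangle=D/\binom N2$. A network is *optimal* if it minimizes

$$H=W+\beta D=W+\tfrac12\gamma N\langle l\rangle,\qquad \gamma=\beta(N-1).\tag{1}$$

The energy defined in [3] sums pathlengths over ordered pairs, so it is proportional to $H$ with $\beta=2(1-\lambda)/\lambda$. We use this relation when quoting values of $\lambda$. Summing over unordered pairs, as some formulas of [3] do, only changes it to $\beta=(1-\lambda)/\lambda$.

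Three elementary facts are used throughout. First, $\sum_v d(u,v)=\lfloor N^2/4\rfloor$. Second, at most $rN$ pairs have $d\le r$. Third, any $a$ other nodes have total distance at least $a^2/4$ from a given node. We also need to know that two-hop communication runs mainly through hubs.

**Lemma 1.** *Let $L/\sqrt N\to\infty$ and $0\le t=o(L)$, and suppose that the links longer than $t$ have total length $O(NL)$. Let $\epsilon\to0$ sufficiently slowly, and call nodes of degree above $\epsilon^2L$ hubs. For a hub $z$, let $V_z$ consist of its neighbours that are not hubs and lie farther than $t$ from $z$. Then there are $o(L)$ hubs and $o(NL)$ links, and all but $o(NL)$ of the pairs with $l\le2$ are contained in some $V_z$.*

The proof is in Appendix A. We write $a_z=|V_z|$ and $w_z=\sum_{u\in V_z}d(z,u)\ge a_z^2/4$. The links counted by $w_z$ are different for different hubs.

### A. Limiting cases: Lattices and wheels

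A linked pair contributes $d+\beta$ to $H$, and an unlinked pair contributes at least $2\beta$. As in the non-spatial case [11], this gives

$$H\ge H_0+\sum_{\rm links}(d-\beta)_++\sum_{\rm unlinked}(\beta-d)_++\beta U .\tag{2}$$

Here $H_0=\sum_{\rm pairs}\min(d+\beta,2\beta)$, and $U$ counts the pairs with $l\ge3$. Equality holds if the diameter is at most two. In particular, for $\beta>\lceil N/4\rceil$ the ring lattice of all links shorter than $\beta$ attains $H_0$ and is optimal.

Call a network a *wheel* if one node $z$ is linked to all others, all pairs with $d<\beta$ are linked, and every link longer than $\beta$ ends at $z$. Links of length exactly $\beta$ are optional. All wheels have energy $H_0+X_0$, where $X_0=\sum_v(d(z,v)-\beta)_+\le N^2/4$.

**Theorem 1.** *For every $\beta_0>1/2$ there is an $\eta>0$ such that, for $N\ge1/\eta$ and $\beta_0\le\beta\le\eta N$, the optimal networks are exactly the wheels.*

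*Proof.* It suffices to show that, along any sequence with $N\to\infty$, $\beta\ge\beta_0$ and $\beta=o(N)$, optimal networks are eventually wheels. We first find a node linked to almost all others.

Comparison with a wheel bounds the last three terms of (2) by $X_0$. So Lemma 1 applies with $L=N$ and $t=\sqrt{\beta N}$, and since $\beta=o(t)$,

$$\sum_z w_z+\beta U\le N^2/4+o(N^2).\tag{3}$$

Let $Q$ count the pairs contained in two or more sets $V_z$. Lemma 1 gives $\binom N2-U\le\frac12\sum a_z^2-Q+o(N^2)$. Together with $w_z\ge a_z^2/4$ and (3), this yields

$$Q/2+(\beta-\tfrac12)U=o(N^2).$$

Thus almost every pair lies in some $V_z$, and any two of these sets share only $o(N)$ nodes.

By the triangle inequality, the distances $d(u,v)$ between pairs in $V_z$ sum to at most $a_zw_z$. Over all pairs on the ring they sum to $(1+o(1))N^3/8$. By (3), some hub $z$ therefore has $a_z\ge(\frac12-o(1))N$.

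Consider the pairs with exactly one end in this $V_z$. All but $o(N^2)$ of them lie in another set $V_{z'}$. Fix $\delta>0$. There are $O(\delta^{-2})$ hubs with $a_{z'}>\delta N$, and each contains $o(N^2)$ of these pairs. The pairs contained in the smaller sets have total distance $O(\delta N^3)$, so they number $O(\sqrt\delta N^2)$. Hence $a_z(N-a_z)=o(N^2)$, and $a_z=N-o(N)$.

Now let $B$ be the set of nodes other than $z$ that are not linked to $z$, and put $b=|B|=o(N)$. Let $X'$ be the sum of $(d-\beta)_+$ over the links avoiding $z$. Comparison with the wheel centred at $z$ gives

$$X'+\beta U\le bN/2.\tag{4}$$

Suppose $b\ge1$. The links avoiding $z$ that are longer than $2\beta$ have total length at most $bN$. So every node other than $z$ has degree at most $\Delta=1+4\beta+2\sqrt{bN}=o(N)$. Call a link long if it avoids $z$ and is longer than $\delta N$. By (4) there are at most $b/\delta$ long links.

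We count pairs $u\in B$, $v\notin B\cup\{z\}$ with $l(u,v)\le2$. Their shortest paths avoid $z$.

* At most $4\delta Nb$ such pairs are joined without a long link.
* At most $2\Delta b/\delta$ are joined by a path that starts with a long link.
* At most $2b^2/\delta$ are joined by a path that ends with one.

Therefore $U\ge bN(1-4\delta-o(1))$. This contradicts (4) once $\beta_0(1-4\delta)>1/2$. Hence $b=0$ and $X'=0$, and (2) forces all links shorter than $\beta$ to be present. ∎

The lattice thus loses one shell of neighbours at each $\lambda=2/(k+2)$, $k=1,2,\dots$, and a pure star remains for $2/3<\lambda<4/5$. The last of these transitions was observed at $\lambda=0.66$ in [3]. By contrast, the boundary of the regular phase, observed at $\lambda=0.21$, depends on the system size. It lies at $\beta$ of order $N$, so this phase shrinks to $\lambda=O(1/N)$.

### B. A core of hubs

**Theorem 2.** *Fix $0<\beta<1/2$, and put $\sigma=1-2\beta$, $m=(\sigma N)^{1/3}$ and $s=N/m$. Then*

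$$\min H=3\beta\binom N2+\left(\tfrac38+o(1)\right)\sigma^{2/3}N^{5/3}.$$

*Every optimal network has $W=\Theta(N^{5/3})$ and $\langle l\rangle\to3$. It contains $(1+o(1))m$ hubs, each with $(1+o(1))s$ spokes. All but $o(m^2)$ pairs of these hubs are linked, and all but $o(N)$ nodes are attached to exactly one of them.*

*Proof.* Cut the ring into $\lceil m\rceil$ nearly equal arcs. Link each node to the centre of its arc, and link all centres pairwise. To leading order the spokes cost $N^2/(4m)$, the core costs $Nm^2/8$, and $N^2/(2m)$ pairs are within two hops. All other pairs are within three. So $H-3\beta\binom N2$ is at most $(1+o(1))[\sigma N^2/(4m)+Nm^2/8]$, which is the stated value $(\frac38+o(1))Nm^2$.

For an optimal network, apply Lemma 1 with $t=0$ and $L=\max(N^{2/3},W/N)$. If $U'$ counts the pairs with $l\ge4$, then

$$H-3\beta\binom N2\ge W-\frac\beta2\sum_z a_z^2+\beta U'-o(NL).\tag{5}$$

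Since $\sum a_z^2\le4W$, both $W$ and $U'$ are $O(N^{5/3})$. We may therefore take $L=N^{2/3}$, and almost all pairs have $l=3$.

The next step refines the counting of three-hop routes in [6]. Call a node *ordinary* if it is not a hub, has no link longer than $\epsilon N$, and has no neighbour of degree above $L/\epsilon$. The squared degrees sum to at most $8W$, so all but $o(N)$ nodes are ordinary.

For ordinary $u,v$ with $l(u,v)=3$ and $d(u,v)>\sqrt\epsilon N$, fix a path $u,z,z',v$. Then $d(z,z')\ge(1-2\sqrt\epsilon)d(u,v)$. Only $O(L/\sqrt\epsilon)$ links are long enough to act as the middle link. One with a non-hub end serves at most $\epsilon^2L\cdot L/\epsilon$ pairs, so such links serve $O(\sqrt\epsilon N^2)$ pairs in all. Hence $z$ and $z'$ are both hubs for a set $\mathcal P$ containing all but $o(N^2)$ pairs.

A link between hubs $z,z'$ serves at most $a_za_{z'}$ pairs. The total length of the links between hubs therefore satisfies

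$$W_c\ge(1-o(1))\sum_{\mathcal P}\frac{d(u,v)}{a_za_{z'}} .$$

Put $\xi_u=\max\{a_z/s:u\in V_z\}$, or $\xi_u=0$ if there is no such hub. Then $\sum a_z^2\ge s\sum\xi_u$. Using (5), $W\ge W_c+\sum a_z^2/4$, and $\sigma s^3=N^2$, we obtain

$$
\begin{aligned}
H-3\beta\binom N2+o(N^{5/3})&\ge\frac\sigma4\sum_z a_z^2+W_c\\
&\ge\frac{1-o(1)}{s^2}\sum_{\mathcal P}d(u,v)\left[\xi_u+\xi_v+\frac{s^2}{a_za_{z'}}\right].
\end{aligned}\tag{6}
$$

Since $a_z\le s\xi_u$ and $a_{z'}\le s\xi_v$, the bracket is at least 3 by the arithmetic-geometric mean inequality. The right side is thus at least $(3-o(1))N^3/(8s^2)=(\frac38-o(1))Nm^2$, matching the upper bound.

The bracket is close to 3 only if $a_z/s$ and $a_{z'}/s$ are close to 1, so this holds for almost all pairs. It follows that $W_c\ge(\frac18-o(1))Nm^2$, and then (6) gives $\sum a_z^2\le(1+o(1))Ns$.

Let $Z$ be the set of hubs with $a_z=(1+o(1))s$, the tolerance tending to zero slowly. Their spokes reach almost all nodes, so $|Z|\ge(1-o(1))m$. The bound on $\sum a_z^2$ gives the reverse inequality. Consequently almost every node is attached to exactly one hub of $Z$, and $W=\Theta(N^{5/3})$. Almost all pairs are served by links within $Z$, so there are $(1-o(1))m^2/2$ such links. Finally, $\beta D=H-W$ gives $\langle l\rangle\to3$. ∎

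Theorems 1 and 2 place a discontinuous transition exactly at $\beta=1/2$, that is, at $\lambda=4/5$. The simulations of [3] gave $0.80$. Across this point $\langle l\rangle$ jumps from 2 to 3, and the wire drops from order $N^2$ to order $N^{5/3}$.

### C. Transitions for expensive wire

Further transitions occur when $\lambda$ approaches 1 as a power of $N$. They are the counterparts, for the minimizers of (1), of the trade-offs in [6–10], and the constructions below are of the kind used there.

**Theorem 3.** *Optimal networks have the following limits.*

*(i) If $\gamma=N^\theta$ with $0<\theta<1$, and $2/\theta$ is not an integer, then $\langle l\rangle\to\lceil2/\theta\rceil$.*

*(ii) If $\gamma=N^{-\theta}$ with $\theta>0$, and $1/\theta$ is not an integer, then $W/N\to\lceil1/\theta\rceil$.*

*Proof.* Draw each link along a shortest arc, and call the unit segments of the ring *bonds*. The *load* of a bond is the number of links covering it, so the loads sum to $W$. Call a node $\chi$-light if the bond following it has load at most $\chi$. We use a variant of the covering bounds of [7,8]: the number of $\chi$-light nodes within $j$ hops of a given node is at most

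$$\min\{(2\chi+1)^j,\ (2j+1)^\chi\}.\tag{7}$$

Indeed, the nodes within $j$ hops cut the ring into arcs, one starting at each of them. Passing from $j-1$ to $j$ inserts $r\ge0$ nodes into an arc. Each new node has a link to the previous level, which covers the stretch to the left or to the right end of the arc. If $r'$ of these links go left, then part number $n=0,\dots,r$ is covered by at least $|n-r'|$ of them. Label that part $n-r'$. After $j$ rounds the arcs carry distinct vectors in $\mathbb Z^j$, whose $\ell^1$ norms are lower bounds for their loads. Counting vectors of norm at most $\chi$ gives (7).

(i) Put $k=\lceil2/\theta\rceil$, $j=\lfloor k/2\rfloor$ and $b=\lceil N^{2/k}\rceil$. Link each node that is not a multiple of $b^j$ to the node obtained by setting its lowest nonzero base-$b$ digit to zero. Link the multiples of $b^j$ pairwise. There is one such multiple if $k$ is even, and there are $O(N^{1/k})$ if $k$ is odd. This network has diameter at most $k$ and wire $O(N^{1+2/k})=o(\gamma N)$. An optimal network therefore has $\langle l\rangle\le k+o(1)$ and $W=O(\gamma N)$.

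Fix a large $T$. All but $O(N^2/T)$ pairs consist of $\lceil T\gamma\rceil$-light nodes with $d>N/T$. A path of at most $k-1$ hops between such nodes uses one of the $O(T\gamma)$ links longer than $N/(Tk)$. By (7), each of these links serves $O((T\gamma)^{k-2})$ such pairs. Since $\gamma^{k-1}=o(N^2)$, almost all pairs have $l\ge k$.

(ii) Put $k=\lceil1/\theta\rceil$ and $b=\lceil N^{1/k}\rceil$. For $j=0,\dots,k-1$, link consecutive multiples of $b^j$. Then $W\le kN$ and $\langle l\rangle\le2kb=o(1/\gamma)$. An optimal network therefore has $W\le(k+o(1))N$ and $\langle l\rangle=O(1/\gamma)$. So some node has all but $O(N/T)$ nodes within $T/\gamma$ hops. By (7), at most $(2T/\gamma+1)^{k-1}=o(N)$ of those are $(k-1)$-light. Hence almost all bonds have load at least $k$. ∎

## III. Hierarchical Networks

Both sequences of transitions accumulate at $\theta=0$. We now fix $\gamma$, so that $1-\lambda\sim\gamma/(2N)$. The power law data of [3], with $N=100$ and $\lambda=0.98$, correspond to $\gamma\approx4$.

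Let $x\in(0,1)$ be the unique solution of $(1+x)(1+x^\gamma)=2$, and define

$$c=\frac1{\ln(1/x)},\qquad \mu=\frac{2x}{1-x^2},\qquad A=\frac{c\mu}{\gamma+\mu}.\tag{8}$$

Let $n(w)$ be the number of links longer than $w$. The law $P(w)\propto w^{-2}$ corresponds to $n(w)\propto1/w$.

**Theorem 4.** *For fixed $\gamma>0$, the minimum of $H$ is $cN\ln N+O(N)$. Every network with $H\le cN\ln N+C_0N$ has the following properties, with constants depending only on $\gamma$ and $C_0$.*

*(i) There is a $C$ such that $N/(Cw)\le n(w)\le CN/w$ for all $1\le w\le N/C$.*

*(ii) For $1\le w_1<w_2\le N$, the links with lengths in $(w_1,w_2]$ have total length $(A+o(1))N\ln(w_2/w_1)$ as $w_2/w_1\to\infty$, uniformly in $N$. Moreover,*

$$W\sim AN\ln N,\qquad \langle l\rangle\sim\frac{2c}{\gamma+\mu}\ln N .$$

*(iii) If $\gamma$ is irrational, then for every $\epsilon>0$,*

$$\left|\frac{w\,n(w)}N-A\right|\le\epsilon$$

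*for all $w\in[1,N]$ outside at most $C_\epsilon$ octaves $[2^k,2^{k+1}]$. The number $C_\epsilon$ does not depend on $N$.*

The lower bound on $H$ adapts the entropy bound for codes with unequal letter costs [12]. Its error term then controls the link lengths through a renewal equation. The distinction between rational and irrational parameters is familiar from renewal theory for tries [13].

### A. An entropy bound

The numbers $q_i=x^{\gamma+|i|}$, $i\in\mathbb Z$, sum to one. They satisfy $\sum|i|q_i=\mu$, and their entropy is $(\gamma+\mu)/c$.

Consider an arc $I$ of $|I|$ bonds, split at some of its interior nodes. Assign each splitting node to the nearer end of $I$, with ties going left. Call its distance from that end its *reduced length*. Label the part lying between the left-assigned and right-assigned nodes by 0, and label the other parts outwards by $\pm1,\pm2,\dots$.

Let $p_i=|I_i|/|I|$ be the relative size of part $i$. The reduced lengths are the nonzero numbers $t_i|I|$, where

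$$t_i=\sum_{j\ge i}p_j\quad(i>0),\qquad t_i=\sum_{j\le i}p_j\quad(i<0).$$

They sum to $|I|\sum|i|p_i$. Since $\gamma+|i|=c\ln(1/q_i)$, we have the identity

$$|I|\Big(\gamma+\sum_i|i|p_i\Big)=c\Big(|I|\ln|I|-\sum_i|I_i|\ln|I_i|\Big)+c|I|\delta_I ,\tag{9}$$

where $\delta_I=\sum p_i\ln(p_i/q_i)\ge0$ is a relative entropy.

Now take any connected network, and choose $K\ge2$ nearly equally spaced *markers* on the ring. Let $S$ consist of the markers and the ends of all links passing over a marker. Let $h(v)$ be the hop distance from $v$ to $S$. The arcs between consecutive nodes of $S$ are the *initial cells*. Split each cell at those of its interior nodes that have the smallest $h$, and repeat until only bonds remain. Sums over $I$ below run over all cells that are split.

Each $v\notin S$ splits exactly one cell. It has a link to a node of depth $h(v)-1$, which cannot be interior to that cell. This link is therefore at least as long as the reduced length of $v$. These links are distinct, and none of them has both ends in $S$. Let $\widetilde W$ be the sum of the reduced lengths. Then the *residual wire* $R=W-\widetilde W$ is at least the total length of the links passing over markers.

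A node $v$ is interior to at most $h(v)$ cells, and at most $N$ cells are split. Hence $\sum_v h(v)\ge\sum_I|I|-N$. Summing (9) over all cells gives

$$\widetilde W+\gamma\sum_v h(v)\ge c\Phi+c\sum_I|I|\delta_I-\gamma N,\tag{10}$$

where $\Phi$ is the sum of $|I_0|\ln|I_0|$ over the initial cells $I_0$.

To bound $\Phi$, regard the initial cells as the result of splitting the $K$ arcs between markers. A link passing over a marker is at least as long as the reduced lengths of its ends together. So the reduced lengths of this splitting total at most $R$. Gibbs' inequality gives

$$\sum_i p_i\ln\frac1{p_i}\le\frac1{2c}\sum_i|i|p_i+\ln\sum_i x^{|i|/2}.$$

Applying it to each of the $K$ arcs, and using convexity for their sizes, we find

$$c\Phi\ge cN\ln(N/K)-R/2-O(N).\tag{11}$$

For $r=1,\dots,N-1$, choose $K_r=\lceil N/d(0,r)\rceil$ markers, and write $h_r$ for the corresponding depth. No arc between markers contains both $u$ and $u+r$ in its interior. Every path between these nodes therefore meets $S$, so $l(u,u+r)\ge h_r(u)+h_r(u+r)$. Summing gives $D\ge\sum_r\sum_u h_r(u)$. Thus $H$ is at least the average over $r$ of $W+\gamma\sum_u h_r(u)$. By (10) and (11),

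$$H\ge cN\ln N-O(N)+\operatorname*{avg}_r\Big(\frac R2+c\sum_I|I|\delta_I-cN\ln K_r\Big).\tag{12}$$

The average of $\ln K_r$ is bounded, which proves $H\ge cN\ln N-O(N)$.

If $H\le cN\ln N+C_0N$, then the nonnegative quantities $R/N$, $\sum|I|\delta_I/N$ and $\ln K_r$ all have bounded averages. So they are simultaneously bounded for some $r$. For this $r$, using (11) again,

$$R=O(N),\qquad\sum_I|I|\delta_I=O(N),\qquad N\ln N-\Phi=O(N).\tag{13}$$

### B. Geometric partitioning trees

Equation (9) suggests splitting each cell in the proportions $q$. Start with the whole ring as one cell, with both ends at node 0, and fix a large constant $L_0$.

1. If $|I|\ge L_0$, split $I$ at the nonzero distances $\lfloor x^i|I|/(1+x)\rfloor$, $i\ge1$, from each end. Link each new node to that end, and repeat for the parts.
2. If $|I|<L_0$, link all interior nodes to the nearer end.

Step 2 contributes $O(N)$ in total to the wire and to the sum of depths. Step 1 uses at most $\mu|I|$ wire. Its $O(\ln|I|)$ parts have sizes $q_i|I|+O(1)$, and the omitted terms $q_i|I|$ form geometric tails of size $O(1)$. Therefore

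$$(\gamma+\mu)|I|\le c\Big(|I|\ln|I|-\sum_i|I_i|\ln|I_i|\Big)+O(\ln^2|I|).$$

The depth of a node is at most the number of cells having it in their interior, and $D$ is at most $N-1$ times the sum of depths. Telescoping gives

$$H\le cN\ln N+O(N)+O\Big(\sum_I\ln^2|I|\Big).$$

The cells containing a given bond shrink geometrically, so the sum of $\ln^2|I|/|I|$ over them is bounded. Hence $\sum_I\ln^2|I|=O(N)$, and $\min H=cN\ln N+O(N)$.

For comparison, the binary EPT of [3] has $W\sim\frac12N\log_2N$. Its mean pathlength is that of a balanced binary tree, $\langle l\rangle\sim2\log_2N$, which corrects the prefactor $1/2$ given in [3]. Its energy is thus asymptotic to $(\gamma+\frac12)N\log_2N$. Equation (9) with two equal parts shows that this exceeds $cN\ln N$ by a constant factor for every $\gamma$. At $\gamma=1$, where $x=\sqrt2-1$, the coefficients of $N\ln N$ are $2.16$ for the EPT and $c=1.13$ for the optimum.

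### C. Link length distribution

Fix a network and cells satisfying (13). Put

$$f(s)=e^s n(e^s)/N,$$

and let $\mathbf 1$ be the indicator of $[0,\ln N)$.

Call a function $g$ *negligible* if for every $\epsilon>0$ we can write $|g|\le g_1+g_2$ with $g_1,g_2\ge0$, where $g_1$ has integral at most $\epsilon$ on each unit interval and $\int_{\mathbb R}g_2\le C_\epsilon$. Here $C_\epsilon$ must be independent of $N$. We write $g\approx g'$ if $g-g'$ is negligible.

Let $\nu$ be the measure that places weight $|I|/N$ at $s_I=\ln|I|$ for each split cell. It has bounded mass on each unit interval. To see this, choose $\delta_0>0$ so small that $\delta_I\le\delta_0$ implies $\max p_i\le\rho$ for a fixed $\rho<1$, which is possible by Pinsker's inequality. A bond lies in only boundedly many such cells with $s_I$ in a unit interval. The other cells have total weight $O(1/\delta_0)$ by (13).

For a splitting $p$ and $y>0$, define

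$$G_p(y)=\sum_{i:\,p_i\le e^{-y}}p_i,\qquad M_p(y)=e^{-y}\,\#\{i\ne0:t_i>e^{-y}\},$$

and set both to zero for $y\le0$. The functions $G=G_q$ and $M=M_q$ decay exponentially, with $\int G=(\gamma+\mu)/c$ and $\int M=\mu$.

These functions give two exact identities. Write $p(I)$ for the splitting of cell $I$. The log-size of the cell containing a given bond crosses each level between its initial value and zero exactly once. Therefore

$$\sum_I\frac{|I|}N\,G_{p(I)}(s_I-s)=\text{fraction of bonds with }0\le s<\ln|I_0|.$$

The right side differs from $\mathbf 1$ by $\ln N-\Phi/N=O(1)$ in $L^1$. Next, if $\tilde n(w)$ counts the reduced lengths above $w$, then

$$\sum_I\frac{|I|}N\,M_{p(I)}(s_I-s)=\frac{e^s\tilde n(e^s)}N .$$

Since $\tilde n\le n$, the right side differs from $f$ by $R/N=O(1)$ in $L^1$.

Appendix B shows that replacing every $p(I)$ by $q$ changes these sums only by negligible functions. With the notation $(\nu\star F)(s)=\int F(s'-s)\,d\nu(s')$, we arrive at

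$$\nu\star G\approx\mathbf 1,\qquad \nu\star M\approx f.\tag{14}$$

*Proof of (i) and (ii).* For $F=G$ or $F=M$ and any interval $J$, exponential decay gives $\int_J\nu\star F=\nu(J)\int F+O(1)$. Since $\int M/\int G=A$, eliminating $\nu(J)$ from (14) yields

$$\int_J f=A|J|+o(|J|)\tag{15}$$

as $|J|\to\infty$, uniformly over $J\subset[0,\ln N]$. Equation (14) also bounds the integral of $f$ on every unit interval.

Because $e^{-s}f(s)$ is nonincreasing, it follows that $f$ is bounded. By (15) there is a constant $T$ such that $\int_s^{s+T}f\ge1$ whenever $0\le s\le\ln N-T$. Monotonicity then gives $f(s)\ge e^{-T}$, which proves (i).

The wire in links with lengths in $(w_1,w_2]$ equals

$$N\Big(\int_{\ln w_1}^{\ln w_2}f+f(\ln w_1)-f(\ln w_2)\Big).$$

This and (15) give the first claim of (ii). Links of length one contribute at most $N$, so $W\sim AN\ln N$. Equation (1) then gives $\langle l\rangle$.

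*Proof of (iii).* For real $\omega\ne0$,

$$\widehat G(\omega)=\frac1{\mathrm i\omega}\Big(\sum_j q_j\,e^{\mathrm i\omega(\gamma+|j|)/c}-1\Big).$$

This vanishes only if $\omega/c$ and $\omega\gamma/c$ both lie in $2\pi\mathbb Z$, which is impossible for irrational $\gamma$. Also $\widehat G(0)>0$. Wiener's theorem [14] states that the translates of an integrable function whose Fourier transform has no real zero span a dense subspace of $L^1$. For any $\epsilon>0$ we can therefore write

$$M=\sum_j b_j\,G(\cdot-y_j)+F,\qquad \|F\|_1\le\epsilon,$$

where the sum is finite and independent of $N$.

Integration gives $\sum b_j=A+O(\epsilon)$. By (14), $\nu\star G(\cdot-y_j)\approx\mathbf 1$ for each $j$. The function $\nu\star|F|$ has integral $O(\epsilon)$ on each unit interval. As $\epsilon$ is arbitrary, $f\approx A\mathbf 1$.

Finally, suppose that $|f(s)-A|>\epsilon$ at some $s\in[1,\ln N-1]$. Since $e^{-s}f(s)$ is monotone, the integral of $|f-A|$ over $[s-1,s+1]$ is then at least a positive constant depending only on $\epsilon$ and $A$. A negligible function permits only boundedly many disjoint intervals of this kind. This proves (iii) and completes the proof of Theorem 4. ∎

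## IV. Summary and Discussion

We have determined the optimal balance of wire and pathlength on a large ring. As wire becomes more expensive, the following regimes appear.

| Range | Optimal networks |
|---|---|
| $\beta>\lceil N/4\rceil$ | Ring lattices |
| $1/2<\beta_0\le\beta\le\eta N$ | Exactly the wheels |
| Fixed $\beta<1/2$ | About $[(1-2\beta)N]^{1/3}$ interlinked hubs |
| $\gamma=N^\theta$, $0<\theta<1$ | $\langle l\rangle\to\lceil2/\theta\rceil$ |
| Fixed $\gamma$ | Inverse-square link lengths with amplitude $A$ |
| $\gamma=N^{-\theta}$, $\theta>0$ | $W/N\to\lceil1/\theta\rceil$ |

These results confirm the exponent 2 and the transitions near $\lambda=0.66$ and $0.80$ reported in [3]. They also revise that picture in three ways. The regular phase vanishes as $N$ grows. The power law does not persist at fixed $\lambda\ne4/5$, because a finite fraction of the nodes then have links of length of order $N$ or $N^{2/3}$. And the optimal hierarchy divides space in geometric proportions, which gives a lower energy than equal halves.

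Theorem 4 assumes nothing about the topology. It applies to every network within $O(N)$ of the minimum energy, including networks with cycles, so approximate optimization already produces the law.

We have not described the networks exactly at $\beta=1/2$ or at the exceptional exponents of Theorem 3, nor located the boundary between lattices and wheels beyond its order of magnitude. For rational $\gamma$, parts (i) and (ii) of Theorem 4 leave room for bounded oscillations of $wn(w)/N$. Higher dimensions and the competitive process of [3] are not treated here.

## Appendix A: Counting two-hop pairs

To prove Lemma 1, first fix $\epsilon$ and take $N$ large. At least half of the links of any hub are longer than $t$, so $\sum_z(\deg z)^2=O(NL)$. Hence there are $O(N/(\epsilon^4L))=o(L)$ hubs, and $\sum_z\deg z=O(N/\epsilon^2)$.

At most $2\epsilon LN$ pairs have $d\le2\epsilon L$, and only $O(N/\epsilon)$ links are longer than $\epsilon L$. This bounds the number of links. Every remaining pair with $l\le2$ is joined by a path containing one of these long links. Each such link lies in at most $2\epsilon^2L$ paths that either have one hop or have two hops and a non-hub midpoint. These paths account for $O(\epsilon NL)$ pairs.

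A hub $z$ has at most $2t+o(L)=o(L)$ neighbours outside $V_z$. So the two-hop paths through a hub $z$ with an end outside $V_z$ number $o(L)\sum_z\deg z=o(NL)$ in total. All other pairs with $l\le2$ lie in some $V_z$. Letting $\epsilon\to0$ slowly finishes the proof. ∎

## Appendix B: Stability of the splitting

Let $\delta=\sum p_i\ln(p_i/q_i)$. The terms $p_i\ln(p_i/q_i)-p_i+q_i$ are nonnegative and sum to $\delta$. Call $i$ *irregular* if $p_i>e^2\sqrt{q_i}$, and *regular* otherwise. For irregular $i$ the corresponding term is at least $\frac12p_i\ln(1/q_i)$. Therefore

$$\sum_{\rm irregular}p_i\ln\frac1{p_i}\le2\delta,\qquad\sum_{\rm irregular}|i|p_i\le2c\delta .$$

The regular indices contribute at most $e^{-y/2}\sum_{\rm regular}\sqrt{p_i}\le Ce^{-y/2}$ to $G_p(y)$. The irregular ones contribute a function with integral at most $2\delta$.

For $M_p$, split $t_i=t_i'+t_i''$ into its regular and irregular contributions. Then $t_i'\le Cx^{|i|/2}$ and $\sum t_i''\le2c\delta$. If $t_i>e^{-y}$, one of $t_i'$ and $t_i''$ exceeds $e^{-y}/2$. The first case contributes at most $Ce^{-y/2}$ to $M_p(y)$. The second contributes a function with integral at most $4c\delta$.

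Consequently $\Delta_p=|G_p-G|+|M_p-M|$ satisfies, for $y>0$,

$$\Delta_p\le\Delta_p'+r_p,\qquad \Delta_p'(y)=\min\{\Delta_p(y),Ce^{-y/2}\},\qquad\int r_p\le C\delta ,$$

with $r_p\ge0$. As $\delta\to0$, Pinsker's inequality gives $p\to q$ in $\ell^1$, so $\Delta_p\to0$ almost everywhere. By dominated convergence, for each $\epsilon>0$ there is a $\delta_\epsilon>0$ such that $\int e^{y/4}\Delta_p'\le\epsilon$ whenever $\delta\le\delta_\epsilon$. When $\delta>\delta_\epsilon$, we have instead $\int\Delta_p\le C(1+\delta)\le C_\epsilon\delta$.

Now consider $\sum_I(|I|/N)\,\Delta_{p(I)}(s_I-s)$. Since $\nu$ has bounded mass on unit intervals, the terms $\Delta'$ of the cells with $\delta_I\le\delta_\epsilon$ have integral $O(\epsilon)$ on every unit interval. All remaining terms have total integral at most $C_\epsilon\sum_I|I|\delta_I/N$, which is bounded by (13). The sum is therefore negligible, as required for (14). ∎
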